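\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zlax}{\mathcal{Z}^{\mathrm{lax}}}
\newcommand{\kmod}{k\mbox{-}\mathbf{Mod}}
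\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\ucomod}{U\mbox{-}\mathbf{Comod}}
\newcommand{\hcomod}{H\mbox{-}\mathbf{Comod}}
\newcommand{\ayd}{{}^U\mathbf{aYD}_U}
\newcommand{\sayd}{{}^U\mathbf{saYD}_U}
\newcommand{\Ut}{U_{\triangleleft}}
\newcommand{\sU}{{}_{\triangleright}U}
\newcommand{\tU}{{}_{\blacktriangleright}U}
\newcommand{\Us}{U_{\blacktriangleleft}}
\newcommand{\sym}[1]{\langle #1\rangle}

\begin{document}

\title{Centres and trace functors for one-sided Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over a left Hopf algebroid which is flat on one side, stable anti
Yetter-Drinfel'd modules form the stable bimodule centre of the category of
comodules. Neither a right Hopf structure nor projectivity is required. More
generally, every trace functor on comodules, representable or not, has a
universal stable anti Yetter-Drinfel'd module attached to it. Flatness cannot
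be omitted: for a commutative Hopf algebra over the dual numbers, the
comparison functor is neither full nor essentially surjective. We also
determine the non-stable centres of comodules and of modules. For a Hopf
algebra over a field, they comprise all anti Yetter-Drinfel'd modules resp.\
contramodules precisely when the antipode is bijective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

There are two ways of describing coefficients for the cyclic theories attached
to a Hopf structure. The algebraic one uses {\em anti Yetter-Drinfel'd (aYD)}
modules or contramodules, which carry an action and a compatible coaction
resp.\ contraaction \cite{HKRS, BS, Brz}. The categorical one uses {\em trace
functors} \cite{Kal, HKS}, that is, functors $T$ on a monoidal category with
coherent isomorphisms $T(X\otimes Y)\simeq T(Y\otimes X)$. On a biclosed
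category $\cC$, the representable weak trace functors make up the centre
$\cZ(\cC)$ of $\cC$ as a bimodule category over its opposite, and the unital
ones make up the stable centre $\cZ'(\cC)$.

For categories of modules, the two descriptions were compared by Kobyzev and
Shapiro \cite{KS} in the presence of an antipode, and by Kowalzig
\cite[Thm.~1.1]{Kow} for left Hopf algebroids. For categories of comodules,
Shapiro \cite[\S2.2]{Sha} treated Hopf algebras with bijective antipode over a
field. Kowalzig \cite[Thms.~1.3 \& 4.14]{Kow} then obtained equivalences
\begin{equation}\label{known}
\ayd\simeq\cZ(\ucomod),\qquad \sayd\simeq\cZ'(\ucomod)
\end{equation}
for aYD resp.\ stable aYD modules over a left bialgebroid $(U,A)$ under four
assumptions: $U$ is left Hopf, $U$ is right Hopf, and each of the $A$-modules
$\Ut$ and $\sU$ is projective. For {\em commutative} flat Hopf algebroids,
\eqref{known} is in substance contained in Stefanich's tensor product formula
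for quasicoherent sheaves \cite{Ste}, applied to the inertia stack.

\subsection{Aims and objectives}
Only the first of the four assumptions is needed to write down \eqref{known}.
One would therefore like to know whether \eqref{known} holds for every left
Hopf algebroid; in \cite[Rem.~4.16]{Kow} it is suggested that both Hopf
structures are required. We prove that, for the stable equivalence, the other
three assumptions can be replaced by flatness of $\Ut$ alone, and that the
statement becomes false if flatness is dropped as well.

The difficulty is to extract an action from a trace. In \cite{Sha, Kow} this is
done by exhausting $U$ by finitely generated subcomodules and using explicit
formul\ae\ for the internal Homs. In place of these tools, we form the filtered
colimit of the $k$-modules $T(X\otimes Y)$ over all comodules $X$ and $Y$ with
a marked element. For cofree coefficients this colimit is computed by the
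domain of the left Hopf-Galois map, which explains why one Hopf structure
suffices. The argument does not need $T$ to be representable.

\subsection{Main results}
An aYD module $M$ has a canonical endomorphism
$\sigma_M(m)=m_{(0)}\cdot m_{(-1)}$, and it is stable if $\sigma_M=\id$. It
gives rise to maps
\begin{equation}\label{theta}
\begin{gathered}
\theta_{X,Y}\colon\Hom^U(X\otimes Y,M)\to\Hom^U(Y\otimes X,M),\\
(\theta_{X,Y}f)(y\otimes x)=f(x_{(0)}\otimes y)\cdot x_{(-1)},
\end{gathered}
\end{equation}
which need not be invertible. They make $M$ an object of the {\em lax} centre
$\Zlax(\ucomod)$, see \S\ref{cat}. In Theorem \ref{centre} and Proposition
\ref{invertible} we show:

\begin{theorem}\label{A}
Let $(U,A)$ be a left Hopf algebroid such that $\Ut$ is flat. Then
\eqref{theta} defines isomorphisms of categories
$$
\ayd\simeq\Zlax(\ucomod),\qquad \sayd\simeq\cZ'(\ucomod),
$$
and $\cZ(\ucomod)$ corresponds to the aYD modules for which $\sigma_M$ is
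bijective. All aYD modules have this property if $U$ is also right Hopf and
$\sU$ is flat. For a Hopf algebra over a field, all of them have it if and only
if the antipode is bijective.
\end{theorem}

Not every trace functor on comodules is representable \cite[\S4.2]{Sha}. The
equivalences above are the representable case of the following statement about
all $k$-linear contravariant trace functors, proven in Theorem \ref{main}.

\begin{theorem}\label{B}
Let $(U,A)$ be a left Hopf algebroid such that $\Ut$ is flat. Then
$M\mapsto\Hom^U(-,M)$ embeds $\ayd$ as a full reflective subcategory into the
category of lax trace functors on $\ucomod$, and $\sayd$ as a full reflective
subcategory into that of trace functors.
\end{theorem}

The same construction recovers the cyclic operator of Hopf-cyclic homology from
the trace (Proposition \ref{cyclic}). In Theorem \ref{counter} we show that
the version of Theorem \ref{A} without flatness is false, even if both Hopf
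structures are present.

\begin{theorem}\label{C}
There is a commutative Hopf algebra $H$ over $\CC[\hbar]/(\hbar^2)$ for which
the functor ${}^H\mathbf{saYD}_H\to\cZ'(\hcomod)$ given by \eqref{theta} is
neither full nor essentially surjective.
\end{theorem}

Finally, the question of invertibility also arises for modules. Theorem
\ref{contra} identifies $\cZ(\umod)$ with those aYD contramodules whose
canonical endomorphism is bijective, and shows that this is a proper
subcategory for every Hopf algebra over a field with non-bijective antipode.
The non-stable part of \cite[Thm.~3.8]{Kow} therefore needs an additional
hypothesis, and we supply a sufficient one. Its stable part is not affected.

\subsection{Notation and conventions}
We work over a commutative ring $k$ and follow the conventions of \cite{Kow};
those we need are listed in Appendix \ref{app}. In particular, $\Ut$ and $\sU$
denote $U$ with $A$ acting by left multiplication with the target map $t$
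resp.\ the source map $s$. For a left $A$-module $V$, the symbol $U\otimes_AV$
always stands for $\Ut\otimes_AV$. For $\xi\in U\otimes_AV$ and $u\in U$, we
obtain $\xi u$ by multiplying the first tensor factor by $u$ from the right. An
unadorned $\otimes$ between objects is the monoidal product of the category at
hand, which we treat as strict.

\section{Categorical preliminaries}\label{cat}

\subsection{Lax trace functors}
Let $(\cC,\otimes,\one)$ be a $k$-linear monoidal category. By a {\em presheaf}
we mean a $k$-linear functor $T\colon\cC^\op\to\kmod$. We write $p^*=T(p)$ for
a morphism $p$, and $h_M=\Hom_\cC(-,M)$ for an object $M$.

\begin{dfn}
A {\em lax trace functor} is a presheaf $T$ with $k$-linear maps
$\theta_{X,Y}\colon T(X\otimes Y)\to T(Y\otimes X)$, natural in $X$ and $Y$,
such that
\begin{equation}\label{axioms}
\theta_{\one,Y}=\id,\qquad
\theta_{X\otimes Y,Z}=\theta_{Y,Z\otimes X}\circ\theta_{X,Y\otimes Z}.
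\end{equation}
It is a {\em weak trace functor} if all $\theta_{X,Y}$ are bijective, and a
{\em trace functor} if $\theta_{X,\one}=\id$ for all $X$. Morphisms are natural
transformations commuting with $\theta$.
\end{dfn}

This is Kaledin's notion \cite{Kal} with invertibility removed. Lax centres of
this kind and their relation to duplicial objects are studied in \cite{GLS}.

\begin{lem}\label{inv}
A lax trace functor is weak if and only if $\theta_{X,\one}$ is bijective for
all $X$. In particular, trace functors are weak trace functors.
\end{lem}

\begin{proof}
Putting $Z=\one$ in \eqref{axioms} gives
$\theta_{Y,X}\circ\theta_{X,Y}=\theta_{X\otimes Y,\one}$, and likewise
$\theta_{X,Y}\circ\theta_{Y,X}=\theta_{Y\otimes X,\one}$.
\end{proof}

\subsection{Centres}\label{centres}
The {\em lax centre} $\Zlax(\cC)$ consists of the pairs $(M,\theta)$ for which
$(h_M,\theta)$ is a lax trace functor. Its morphisms are those morphisms of
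$\cC$ that commute with $\theta$. We denote by $\cZ(\cC)$ and $\cZ'(\cC)$ the
full subcategories given by weak trace functors resp.\ trace functors. By the
Yoneda Lemma, $\theta_{X,\one}(f)=\sigma\circ f$ for a unique endomorphism
$\sigma$ of $M$. Lemma \ref{inv} thus yields
\begin{equation}\label{criterion}
(M,\theta)\in\cZ(\cC)\iff\sigma\text{ is invertible},\qquad
(M,\theta)\in\cZ'(\cC)\iff\sigma=\id.
\end{equation}

If $\cC$ is biclosed, these are the bimodule category centre
$\cZ_{\cC^\op}(\cC)$ and the stable centre $\cZ'_{\cC^\op}(\cC)$ of \cite{Kow}.
Indeed, by \cite[Lem.~2.9]{Kow} the adjunctions translate central structures on
$M$ into natural isomorphisms
$\tr_{X,Y}\colon h_M(X\otimes Y)\to h_M(Y\otimes X)$ with
\begin{equation}\label{tr}
\tr_{Z,X\otimes Y}=\tr_{Y\otimes Z,X}\circ\tr_{Z\otimes X,Y},
\end{equation}
and stability into $\tr_{\one,X}=\id$. For $\theta_{X,Y}=\tr_{Y,X}^{-1}$,
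Eq.~\eqref{tr} is the second identity in \eqref{axioms}. This identity makes
$\theta_{\one,Y}$ idempotent, so that the first one follows by invertibility.

\section{Trace functors and anti Yetter-Drinfel'd modules}

\subsection{Comodules over bialgebroids}
Let $(U,A)$ be a left bialgebroid. A left comodule $X$, with coaction
$\lambda(x)=x_{(-1)}\otimes x_{(0)}\in U\otimes_AX$, is canonically an
$A$-bimodule, and
\begin{equation}\label{comod}
\lambda(axb)=s(a)x_{(-1)}s(b)\otimes x_{(0)},\qquad
x_{(-1)}t(a)\otimes x_{(0)}=x_{(-1)}\otimes x_{(0)}a .
\end{equation}
Colinear maps are bimodule maps. The monoidal product of $\ucomod$ is
$X\otimes_AY$ with coaction $x_{(-1)}y_{(-1)}\otimes x_{(0)}\otimes y_{(0)}$,
and the unit is $A$ with $\lambda(a)=s(a)\otimes1$. For a left $A$-module $V$,
the {\em cofree} comodule $U\otimes_AV$ satisfies
\begin{equation}\label{cofree}
\Hom_A(X,V)\simeq\Hom^U(X,U\otimes_AV),\qquad g\mapsto(\id\otimes g)\circ\lambda .
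\end{equation}

\begin{rem}
The category $\ucomod$ is locally presentable \cite{Por}, and its colimits are
computed on underlying modules. Hence the monoidal product preserves colimits
in both variables, and by the adjoint functor theorem $\ucomod$ is biclosed for
{\em every} left bialgebroid. We will not need a description of the internal
Homs.
\end{rem}

If $\Ut$ is flat, then $\ucomod$ is abelian and kernels are computed on
underlying modules as well. Since $\lambda$ embeds any comodule into a cofree
one, every comodule $M$ then fits into an exact sequence
\begin{equation}\label{copres}
0\to M\to U\otimes_AV^0\to U\otimes_AV^1 .
\end{equation}

For a colinear map $f\colon X\otimes Y\to M$ and elements $x\in X$, $y\in Y$,
we call
$$
\sym{f;x,y}\coloneqq x_{(-1)}\otimes f(x_{(0)}\otimes y)\in U\otimes_AM
$$
the {\em symbol} of $f$ at $(x,y)$. By \eqref{comod},
\begin{equation}\label{symlin}
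\sym{f;x,ay}=\sym{f;x,y}\,t(a).
\end{equation}

\subsection{Anti Yetter-Drinfel'd modules}
Let $U$ be left Hopf, and let $M$ be a left comodule with a right $U$-action
such that
\begin{equation}\label{compat}
amb=m\cdot t(a)s(b).
\end{equation}
The action is then a map $\beta\colon U\otimes_AM\to M$,
$u\otimes m\mapsto m\cdot u$. For $w\in U$, set
$$
(r\otimes m)*w\coloneqq w_-r\otimes m\cdot w_+ .
$$
By \eqref{compat} and \eqref{H1} this is a well-defined operator on
$U\otimes_AM$. It commutes with $\xi\mapsto\xi u$, and \eqref{H3} gives
\begin{equation}\label{star}
(r\otimes m)*\big(s(a)t(b)w\big)=(s(b)r\otimes ma)*w .
\end{equation}
By \eqref{comod} and \eqref{star}, the map
$$
\Psi\colon U\otimes_AU\otimes_AM\to U\otimes_AM,\qquad
u\otimes w\otimes m\mapsto(\lambda(m)*w)\,u,
$$
is well defined. Put $\Lambda=\Psi\circ(\Delta\otimes\id)$.

\begin{dfn}[\cite{BS}]
The object $M$ is an {\em aYD module} if $\lambda\circ\beta=\Lambda$, that is,
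$$
\lambda(m\cdot u)=u_{(2)-}m_{(-1)}u_{(1)}\otimes m_{(0)}\cdot u_{(2)+}.
$$
It is {\em stable} if $\sigma_M\coloneqq\beta\circ\lambda$ is the identity.
\end{dfn}

The next lemma will be used in both directions.

\begin{lem}\label{key}
Let $M$ be a left comodule and right module satisfying \eqref{compat}, and let
$f\colon X\otimes Y\to M$ be colinear. Then
$f^\flat(y\otimes x)\coloneqq\beta\sym{f;x,y}$ defines a left $A$-linear map
$Y\otimes X\to M$, and
\begin{equation}\label{keyeq}
\Lambda\sym{f;x,y}=(\id\otimes f^\flat)\,\lambda(y\otimes x).
\end{equation}
\end{lem}

\begin{proof}
Both $\beta\sym{f;ax,y}$ and $\beta\sym{f;x,ya}$ are equal to
$f(x_{(0)}\otimes y)\cdot s(a)x_{(-1)}$, so $f^\flat$ is well defined. It is
left $A$-linear by \eqref{symlin} and \eqref{compat}.

Choose representatives $\lambda(x)=\sum_iu_i\otimes x_i$ and
$\lambda(y)=\sum_jv_j\otimes y_j$. For any $x'\in X$, colinearity of $f$ and
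then \eqref{H2} give
\begin{align*}
\lambda\big(f(x'_{(0)}\otimes y)\big)*x'_{(-1)}
&=\sum_j\big(x'_{(-1)}v_j\otimes f(x'_{(0)}\otimes y_j)\big)*x'_{(-2)}\\
&=\sum_jv_j\otimes f^\flat(y_j\otimes x').
\end{align*}
By \eqref{star}, the middle expression only depends on the element
$x'_{(-2)}\otimes x'_{(-1)}\otimes x'_{(0)}$ of $U\otimes_AU\otimes_AX$, which
justifies the use of coassociativity. Applying coassociativity once more, we
obtain
$$
\Lambda\sym{f;x,y}=\sum_i\Psi\big(u_i\otimes\sym{f;x_i,y}\big)
=\sum_{i,j}v_ju_i\otimes f^\flat(y_j\otimes x_i),
$$
which is \eqref{keyeq}.
\end{proof}

\begin{cor}\label{functor}
For any left Hopf algebroid, \eqref{theta} defines a functor
$$
\Theta\colon\ayd\to\Zlax(\ucomod).
$$
The endomorphism $\sigma$ of $\Theta(M)$ in \eqref{criterion} is $\sigma_M$; in
particular, $\sigma_M$ is colinear.
\end{cor}

\begin{proof}
If $\Lambda=\lambda\circ\beta$, then \eqref{keyeq} says that
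$\theta_{X,Y}f=f^\flat$ is colinear. Naturality in $X$, $Y$, and $M$ is clear,
and $\theta_{A,Y}=\id$ because the action is unital. By associativity of the
action, both sides of the second identity in \eqref{axioms} send $f$ to
$$
z\otimes x\otimes y\mapsto f(x_{(0)}\otimes y_{(0)}\otimes z)\cdot x_{(-1)}y_{(-1)} .
$$
Finally, $(\theta_{X,A}f)(x)=f(x_{(0)})\cdot x_{(-1)}=\sigma_M(f(x))$.
\end{proof}

Under the assumptions of \cite[Thm.~4.14]{Kow}, this is the functor considered
there, as one sees from the formula for the inverse central structure in
\cite[Rem.~4.15]{Kow}.

\subsection{Stalks}
In this subsection, $(U,A)$ is any left bialgebroid with $\Ut$ flat. We use the
familiar description of an exact fibre functor as a filtered colimit over its
category of elements; compare \cite{Szl} for bialgebroids.

A {\em pointed comodule} is a pair $(X,x)$ with $x\in X$, and morphisms are
colinear maps preserving the marked elements. This category has products
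$(X\oplus X',(x,x'))$ and equalisers $(\ker(p-q),x)$, so it is cofiltered.
There is no problem of size. Start from $x$ and repeatedly adjoin the second
tensor factors of a representative of the coaction. This produces a countably
generated submodule containing $x$, which is a subcomodule by flatness. All
colimits below may therefore be computed over the essentially small subcategory
of countably generated pointed comodules.

\begin{dfn}
The {\em stalk} and the {\em double stalk} of a presheaf $T$ on $\ucomod$ are
the filtered colimits
$$
\St(T)\coloneqq\varinjlim_{(X,x)}T(X),\qquad
\St_2(T)\coloneqq\varinjlim_{(X,x),\,(Y,y)}T(X\otimes Y).
$$
We denote their elements by $[\phi;x]$ resp.\ $[\phi;x,y]$.
\end{dfn}

Thus $[p^*\phi;x']=[\phi;p(x')]$, and $[\phi;x]=0$ if and only if $p^*\phi=0$
for some morphism $p\colon(X',x')\to(X,x)$.

\begin{lem}\label{stalk}
There is a unique comodule structure on $\St(T)$ such that
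$$
\hat\phi\colon X\to\St(T),\qquad x\mapsto[\phi;x],
$$
is colinear for all $X$ and all $\phi\in T(X)$. Every natural transformation
$\nu\colon T\to h_N$ is of the form $\nu(\phi)=g\circ\hat\phi$ for a unique
colinear map $g\colon\St(T)\to N$. Moreover, $\St(h_M)\simeq M$ by
$[f;x]\mapsto f(x)$, and under this identification $\hat f=f$.
\end{lem}

\begin{proof}
With the projections $p_1,p_2\colon X\oplus X\to X$, we have
$$
[\phi;x+x']=[(p_1+p_2)^*\phi;(x,x')]=[\phi;x]+[\phi;x'],
$$
and $[\phi;cx]=[(c\,\id)^*\phi;x]=c[\phi;x]$ for $c\in k$. The formul\ae\
$$
a[\phi;x]=[\phi;ax],\qquad\lambda[\phi;x]=x_{(-1)}\otimes[\phi;x_{(0)}]
$$
are linear in $\phi$ and compatible with the transition maps, so they descend
to the colimit. The comodule axioms are inherited from the comodules $X$. The
map $g$ is given by $[\phi;x]\mapsto\nu(\phi)(x)$, and the inverse of the last
map is $m\mapsto[\id_M;m]$.
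\end{proof}

In particular, \eqref{cofree} gives an isomorphism
\begin{equation}\label{stalkcofree}
\varinjlim_{(X,x)}\Hom_A(X,V)\simeq U\otimes_AV,\qquad
[g;x]\mapsto x_{(-1)}\otimes g(x_{(0)}),
\end{equation}
natural in the left $A$-module $V$. The following is the main step of the
paper.

\begin{prop}\label{double}
The map
$$
\kappa_T\colon\St_2(T)\to U\otimes_A\St(T),\qquad
[\phi;x,y]\mapsto\sym{\hat\phi;x,y},
$$
is bijective for all presheaves $T$ if and only if $U$ is left Hopf.
\end{prop}

\begin{proof}
The map $\kappa_T$ is well defined, $k$-linear, and natural in $T$.

{\em Cofree comodules.} Let $T=h_M$ with $M=U\otimes_AV$. Then
$$
T(X\otimes Y)\simeq\Hom_A(X\otimes_AY,V)\simeq\Hom_A\big(Y,\Hom_A(X,V)\big),
$$
where $A$ acts on $\Hom_A(X,V)$ by $(ag)(x)=g(xa)$. By \eqref{stalkcofree}, the
colimit over $(Y,y)$ is $U\otimes_A\Hom_A(X,V)$. Now take the colimit over
$(X,x)$, which commutes with $U\otimes_A-$, and apply \eqref{stalkcofree}
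again. By \eqref{comod}, the action on $\Hom_A(X,V)$ becomes
$a(u\otimes v)=ut(a)\otimes v$ in the colimit. Reordering the factors, we
obtain
\begin{align*}
\St_2(T)&\simeq(\tU\otimes_\Aop\Ut)\otimes_AV,\\
[g;x,y]&\mapsto(x_{(-1)}\otimes y_{(-1)})\otimes g(x_{(0)}\otimes y_{(0)})
\end{align*}
for $g\in\Hom_A(X\otimes_AY,V)$, where $(u\otimes u')a=t(a)u\otimes u'$. On the
other hand, the colinear map corresponding to $g$ has the symbol
$$
x_{(-2)}\otimes x_{(-1)}y_{(-1)}\otimes g(x_{(0)}\otimes y_{(0)})
\in U\otimes_AU\otimes_AV .
$$
Hence $\kappa_T$ is identified with $\alpha_\ell\otimes_A\id_V$, where
$\alpha_\ell$ is the Hopf-Galois map \eqref{galois}. The case $V=A$ proves
necessity. From now on let $U$ be left Hopf, so that $\kappa_{h_M}$ is
bijective for all cofree $M$.

{\em Representable presheaves.} The functor $M\mapsto\St_2(h_M)$ is left exact
because the colimit is filtered, and $M\mapsto U\otimes_AM$ is left exact by
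flatness. By \eqref{copres}, $\kappa_{h_M}$ is bijective for every comodule
$M$.

{\em Arbitrary presheaves.} An element $\phi\in T(N)$ defines a natural
transformation $h_N\to T$, which induces $\hat\phi$ on stalks. By the previous
step, the image of $\kappa_T$ contains all $u\otimes\hat\phi(n)$, so $\kappa_T$
is surjective.

Suppose that $\kappa_T[\phi;x,y]=0$. Put $N=X\otimes Y$ and
$\zeta=[\id_N;x,y]\in\St_2(h_N)$, so that $[\phi;x,y]$ is the image of $\zeta$.
The element $\kappa_{h_N}(\zeta)$ is killed by $\id\otimes\hat\phi$. By
flatness it is a finite sum $\sum_iu_i\otimes n_i$ with $[\phi;n_i]=0$. Choose
$p_i\colon N_i\to N$ with $n_i\in p_i(N_i)$ and $p_i^*\phi=0$, and let
$p\colon N'=\bigoplus_iN_i\to N$ be their sum. Then $\kappa_{h_N}(\zeta)$ lies
in the image of $\id\otimes p$. By the previous step, $\zeta$ lies in the image
of $\St_2(h_{N'})$. But the composite $h_{N'}\to h_N\to T$ vanishes, as
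$p^*\phi=0$. Hence $[\phi;x,y]=0$.
\end{proof}

\subsection{The stalk of a trace functor}

\begin{theorem}\label{main}
Let $(U,A)$ be a left Hopf algebroid with $\Ut$ flat, let $(T,\theta)$ be a lax
trace functor on $\ucomod$, and let $M=\St(T)$.
\begin{enumerate}
\item[({\it i})] There is a unique aYD module structure on the comodule $M$
such that $T\to h_M$, $\phi\mapsto\hat\phi$, is a morphism of lax trace
functors.
\item[({\it ii})] For every aYD module $N$, composition with this morphism is a
bijection from the aYD morphisms $M\to N$ to the morphisms $T\to h_N$ of lax
trace functors.
\item[({\it iii})] If $T$ is a weak trace functor, then $\sigma_M$ is
bijective. If $T$ is a trace functor, then $M$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By naturality of $\theta$, there is a $k$-linear map $\St_2(T)\to M$
sending $[\phi;x,y]$ to $[\theta_{X,Y}\phi;y\otimes x]$. By Proposition
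\ref{double}, there is thus a unique $k$-linear map
$\beta\colon U\otimes_AM\to M$ with
\begin{equation}\label{beta}
[\theta_{X,Y}\phi;y\otimes x]=\beta\sym{\hat\phi;x,y}
\end{equation}
for all $\phi\in T(X\otimes Y)$, $x\in X$, and $y\in Y$. Eq.~\eqref{beta} is
exactly the compatibility of $\phi\mapsto\hat\phi$ with $\theta$. This proves
uniqueness, and it remains to show that $m\cdot u\coloneqq\beta(u\otimes m)$
makes $M$ an aYD module. We repeatedly use that {\em every} element of
$U\otimes_AM$ is a symbol $\sym{\hat\phi;x,y}$.

{\em Unit and base ring.} Write $m=[\phi;n]$ with $\phi\in T(N)=T(A\otimes N)$.
Since $\theta_{A,N}=\id$, Eq.~\eqref{beta} for $x=a\in A$ and $y=n$ reads
$ma=m\cdot s(a)$. In particular, $m\cdot1=m$. Furthermore,
\begin{equation}\label{tlin}
m\cdot\big(t(a)u\big)=(am)\cdot u,\qquad m\cdot\big(ut(a)\big)=a(m\cdot u).
\end{equation}
The first identity holds because $\beta$ is defined on $U\otimes_AM$. The
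second one follows from \eqref{symlin} on replacing $y$ by $ay$ in
\eqref{beta}. For $u=1$ we get $m\cdot t(a)=am$.

{\em Associativity.} Let $u,v\in U$ and $m\in M$. Choose
$\phi\in T(X\otimes W)$, $x\in X$, and $w\in W$ with
$\sym{\hat\phi;x,w}=u\otimes m$. By Proposition \ref{double} for $h_A$, there
are also a colinear map $e\colon Y\otimes Y'\to A$ and elements $y,y'$ with
$\sym{e;y,y'}=v\otimes1$. If we write $\lambda(y)=\sum_jv_j\otimes y_j$ and
$a_j=e(y_j\otimes y')$, this means $v=\sum_jt(a_j)v_j$. Put
$$
Z=Y'\otimes W,\qquad z=y'\otimes w,\qquad
\psi=(\id_X\otimes e\otimes\id_W)^*\phi\in T(X\otimes Y\otimes Z).
$$
By \eqref{symlin},
\begin{align*}
\sym{\hat\psi;x,y_j\otimes z}&=\sym{\hat\phi;x,a_jw}=ut(a_j)\otimes m,\\
\sym{\hat\psi;x\otimes y,z}&=\sum_j\sym{\hat\psi;x,y_j\otimes z}\,v_j=uv\otimes m .
\end{align*}
Using \eqref{beta} three times, along with \eqref{axioms} and \eqref{tlin}, we
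find
\begin{align*}
m\cdot(uv)&=[\theta_{X\otimes Y,Z}\psi;\,z\otimes x\otimes y]\\
&=[\theta_{Y,Z\otimes X}\theta_{X,Y\otimes Z}\psi;\,z\otimes x\otimes y]\\
&=\sum_j[\theta_{X,Y\otimes Z}\psi;\,y_j\otimes z\otimes x]\cdot v_j\\
&=\sum_j\big(m\cdot(ut(a_j))\big)\cdot v_j
=\sum_j(m\cdot u)\cdot\big(t(a_j)v_j\big)=(m\cdot u)\cdot v .
\end{align*}
Hence $M$ is a right $U$-module satisfying \eqref{compat}.

{\em The aYD condition.} Lemma \ref{key} now applies to $f=\hat\phi$. By
\eqref{beta}, $f^\flat=\widehat{\theta_{X,Y}\phi}$, which is colinear.
Therefore \eqref{keyeq} gives
$$
\Lambda\sym{\hat\phi;x,y}=\lambda\big(f^\flat(y\otimes x)\big)
=\lambda\big(\beta\sym{\hat\phi;x,y}\big).
$$
As the symbols exhaust $U\otimes_AM$, we conclude $\Lambda=\lambda\circ\beta$.

(ii): By Lemma \ref{stalk}, natural transformations $T\to h_N$ correspond to
colinear maps $g\colon M\to N$. By \eqref{beta} and \eqref{theta}, such a
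transformation commutes with $\theta$ if and only if $g\circ\beta_M$ and
$\beta_N\circ(\id\otimes g)$ agree on all symbols. This says that $g$ is
$U$-linear.

(iii): For $Y=A$ and $y=1$, Eq.~\eqref{beta} reads
$[\theta_{X,A}\phi;x]=\sigma_M[\phi;x]$. Thus $\sigma_M$ is the map induced on
stalks by the natural transformation $\theta_{-,A}\colon T\to T$, which is
invertible in the first case and the identity in the second.
\end{proof}

Since $\St(h_M)=M$, part (ii) shows in particular that $M\mapsto h_M$ is fully
faithful. Theorem \ref{B} follows.

\subsection{The bimodule centre of the comodule category}

\begin{theorem}\label{centre}
Let $(U,A)$ be a left Hopf algebroid with $\Ut$ flat. Then
$\Theta\colon\ayd\to\Zlax(\ucomod)$ is an isomorphism of categories. It
restricts to isomorphisms
$$
\{M\in\ayd\mid\sigma_M\text{ is bijective}\}\simeq\cZ(\ucomod),\qquad
\sayd\simeq\cZ'(\ucomod).
$$
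\end{theorem}

\begin{proof}
For $T=h_M$, the map $\phi\mapsto\hat\phi$ is the identity. Hence parts (i) and
(ii) of Theorem \ref{main} say that $\Theta$ is bijective on objects and on
morphisms. The two restrictions follow from \eqref{criterion} and Corollary
\ref{functor}.
\end{proof}

A right Hopf structure only enters when one asks whether $\sigma_M$ is
automatically bijective.

\begin{prop}\label{invertible}
\leavevmode
\begin{enumerate}
\item[({\it i})] If $U$ is left and right Hopf and both $\Ut$ and $\sU$ are
flat, then $\sigma_M$ is bijective for every aYD module $M$.
\item[({\it ii})] If $H$ is a Hopf algebra over a field and $\sigma_M$ is
bijective for every aYD module $M$, then the antipode $S$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Consider the natural map
$$
\alpha_X\colon X\otimes_A\sU\to U\otimes_AX,\qquad x\otimes u\mapsto\lambda(x)u,
$$
which underlies the passage from left to right comodules in \cite{CGK, HS}. For
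$X=U\otimes_AV$ it is $\alpha_r\otimes_A\id_V$. Both sides are left exact in
$X$, so $\alpha_X$ is bijective for all $X$ by \eqref{copres}.

Next, $\sigma=\sigma_M$ is $U$-linear: the aYD condition, \eqref{H4}, and
\eqref{comod} give
$$
\sigma(m\cdot u)=\big(m_{(0)}\varepsilon(u_{(2)})\big)\cdot m_{(-1)}u_{(1)}
=m_{(0)}\cdot m_{(-1)}t(\varepsilon(u_{(2)}))u_{(1)}=\sigma(m)\cdot u .
$$
Write $\alpha_M^{-1}(1\otimes m)=\sum_im_i\otimes u_i$ and set
$\sigma'(m)=\sum_im_i\cdot u_i$. Then
$$
\sigma\sigma'(m)=\sum_i\sigma(m_i)\cdot u_i
=\beta\alpha_M\Big(\sum_im_i\otimes u_i\Big)=m .
$$
As $\sigma$ is colinear, naturality gives
$\alpha_M^{-1}(1\otimes\sigma(m))=\sum_i\sigma(m_i)\otimes u_i$. Hence
$\sigma'\sigma(m)=m$ as well.

(ii): Equip $M=H\otimes H$ with
$$
(v\otimes h)\cdot u=v\otimes hu,\qquad
\lambda(v\otimes h)=S(h_{(3)})v_{(1)}h_{(1)}\otimes(v_{(2)}\otimes h_{(2)}).
$$
The map $\lambda$ is a coaction because $S$ reverses the coproduct. The aYD
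condition
$\lambda(m\cdot u)=S(u_{(3)})m_{(-1)}u_{(1)}\otimes m_{(0)}\cdot u_{(2)}$ holds
because $S$ reverses the product. Now
$$
\sigma_M(v\otimes h)=v_{(2)}\otimes h_{(2)}S(h_{(3)})v_{(1)}h_{(1)}
=v_{(2)}\otimes v_{(1)}h
$$
is $\alpha_r$ followed by the flip. It is bijective only if $S$ is.
\end{proof}

This completes the proof of Theorem \ref{A}. Hopf algebras with non-bijective
antipode exist by \cite{Tak}. For them, the comparison functor gives the second
equivalence in \eqref{known} but not the first. We do not know whether flatness
of $\sU$ is needed in Proposition \ref{invertible}\,(i).

\subsection{The cyclic operator}
For a left $A$-module $V$, let $C_1(U,V)=V\otimes_\Aop\Ut$. This is
$U\otimes_AV$ with the factors interchanged, and we let $A$ act on it by
$a(v\otimes u)=v\otimes ut(a)$. Put $C_n(U,V)=C_{n-1}(U,C_1(U,V))$. For an aYD
module $M$ these are the chain spaces of Hopf-cyclic homology, on which
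\cite{KK} defines the operator
$$
\mathsf t(m\otimes u^1\otimes\cdots\otimes u^n)
=m_{(0)}\cdot u^1_+\otimes u^2_+\otimes\cdots\otimes u^n_+
\otimes u^n_-\cdots u^1_-m_{(-1)} .
$$
On the other hand, let $\St_{n+1}(T)$ be the colimit of
$T(X_1\otimes\cdots\otimes X_n\otimes Y)$ over all $(n+1)$-tuples of pointed
comodules. The following is a comodule counterpart of \cite[Thm.~1.2]{Kow}.

\begin{prop}\label{cyclic}
In the situation of Theorem \ref{main} and for $n\geq1$, the map
$$
[\phi;x^1,\ldots,x^n,y]\mapsto
\hat\phi(x^1_{(0)}\otimes\cdots\otimes x^n_{(0)}\otimes y)
\otimes x^1_{(-1)}\otimes\cdots\otimes x^n_{(-1)}
$$
is an isomorphism $\St_{n+1}(T)\simeq C_n(U,M)$. It transforms the rotation
$$
[\phi;x^1,\ldots,x^n,y]\mapsto
[\theta_{X_1,X_2\otimes\cdots\otimes Y}\phi;x^2,\ldots,x^n,y,x^1]
$$
into $\mathsf t$.
\end{prop}

\begin{proof}
We prove bijectivity for all presheaves by induction. The case $n=1$ is
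Proposition \ref{double}, and this isomorphism is $A$-linear by \eqref{symlin}.
Since $C_{n-1}(U,-)$ preserves colimits, the inductive step is
$$
\St_{n+1}(T)\simeq\varinjlim_{(X_1,x^1)}C_{n-1}\big(U,\St(T(X_1\otimes-))\big)
\simeq C_{n-1}(U,\St_2(T))\simeq C_n(U,M).
$$
Now apply $\mathsf t$ to the image of $[\phi;x^1,\ldots,x^n,y]$. By colinearity
of $\hat\phi$, the last tensor factor becomes
$x^n_{(-2)-}\cdots x^1_{(-2)-}x^1_{(-1)}\cdots x^n_{(-1)}y_{(-1)}$. Using
\eqref{H2} for $x^1,\ldots,x^n$ in turn, we are left with
$$
\hat\phi(x^1_{(0)}\otimes\cdots\otimes x^n_{(0)}\otimes y_{(0)})\cdot x^1_{(-1)}
\otimes x^2_{(-1)}\otimes\cdots\otimes x^n_{(-1)}\otimes y_{(-1)} .
$$
By \eqref{beta}, this is the image of the rotated class.
\end{proof}

\section{A counterexample without flatness}

In this section $k=A=\CC[\hbar]/(\hbar^2)$, and a bar denotes reduction modulo
$\hbar$. We start from a Heisenberg group whose commutators are trivial modulo
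$\hbar$. We then enlarge its special fibre in such a way that invariant
pairings with values in $A$ no longer detect these commutators.

\subsection{The Hopf algebra}
Let $E$ be the affine group scheme over $A$ with $E(R)=R^\times\times R^4$ and
product
$$
(z,v)(z',v')=\big(zz'(1+\hbar v_1v'_2+\hbar v_3v'_4),\,v+v'\big).
$$
Its special fibre is $\bar E=\GG_m\times\GG_a^4$. Consider the complex groups
$$
K=\mathrm{SL}_2\times\mathrm{SL}_2,\qquad L=\GG_m\times K\times\GG_a^2,
$$
and embed $\bar E$ into $L$ by
$$
(z,v)\mapsto\Big(z,\begin{pmatrix}1&v_1\\0&1\end{pmatrix},
\begin{pmatrix}1&v_2\\0&1\end{pmatrix},v_3,v_4\Big).
$$
Letting $\hbar$ act by zero on $\cO(L)$ and $\cO(\bar E)$, define the
commutative $A$-algebra
$$
H\coloneqq\cO(E)\times_{\cO(\bar E)}\cO(L).
$$
The coordinates $z,v_1,\ldots,v_4$ of $E$, paired with the corresponding
coordinates and matrix entries of $L$, are elements of $H$.

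Let $J$ be the kernel of $\cO(L)\to\cO(\bar E)$. A $\CC$-linear splitting
$\cO(L)=\cO(\bar E)\oplus J$ gives an isomorphism of $A$-modules
$H\simeq(A\otimes_\CC\cO(\bar E))\oplus J$ with $\hbar J=0$. Thus $H$ is not
flat. Expanding the tensor powers of this direct sum shows that, for every
$A$-module $V$ and every $n\geq0$, the canonical map
\begin{equation}\label{glue}
H^{\otimes_An}\otimes_AV\to
\big(\cO(E^n)\otimes_AV\big)\times_{\cO(\bar E^n)\otimes_\CC\bar V}
\big(\cO(L^n)\otimes_\CC\bar V\big)
\end{equation}
is bijective. Consequently, the structure maps of $\cO(E)$ and $\cO(L)$ glue to
a Hopf algebra structure on $H$. As $H$ is commutative, it is both left and
right Hopf.

By \eqref{glue}, an $H$-comodule is a representation $X$ of $E$ together with
an extension of the $\bar E$-action on $\bar X$ to a rational $L$-action. An
$A$-linear map is colinear if and only if it is $E$-equivariant and its
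reduction is $L$-equivariant. Groups act from the right, by
$xg=g(x_{(-1)})x_{(0)}$. We record two consequences.
\begin{enumerate}
\item[(a)] As $\GG_m$ is central in $E$ and in $L$, the weight decomposition
$X=\bigoplus_{n\in\mathbb Z}X_n$ is a decomposition of comodules.
\item[(b)] Forgetting $z$ gives homomorphisms $E\to(K\times\GG_a^2)_A$ and
$L\to K\times\GG_a^2$ that agree on $\bar E$. Hence
$W\mapsto W_A=A\otimes_\CC W$ is a monoidal functor from representations of
$K\times\GG_a^2$ to $H$-comodules of weight zero.
\end{enumerate}

With the standard basis $e_1,\ldots,e_4$ of $A^4$, put $g_i=(1,e_i)\in E(A)$.
For $a\in A$, put $c_a=(1+\hbar a,0)$. The elements $c_a$ are central, every
commutator in $E(A)$ is one of them, and $g_1g_2=c_1g_2g_1$.

\subsection{Invariant pairings}

\begin{lem}\label{blind}
Every colinear map $f\colon X\otimes Y\to A$ satisfies
$f(xc_a\otimes y)=f(x\otimes y)$ for all $x\in X$, $y\in Y$, and $a\in A$.
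\end{lem}

\begin{proof}
By (a) we may assume $X=X_n$, so that $c_a$ acts by $1+n\hbar a$. It suffices
to show that $\bar f=0$ if $n\neq0$. Suppose that $\bar f\neq0$.

We first reduce to the case where $\bar f$ is nonzero on a pair of
$K$-invariant vectors. Since $K$ is reductive, there are finite dimensional
simple $K$-submodules $W\subset\bar X$ and $W'\subset\bar Y$ between which
$\bar f$ is a perfect pairing. Let $(w_r)$ and $(w'_r)$ be dual bases. By (b),
the map
$$
f'\colon(W'_A\otimes X)\otimes(Y\otimes W_A)\to A,\qquad
w'\otimes x\otimes y\otimes w\mapsto\bar f(w\otimes w')\,f(x\otimes y),
$$
where $w\in W$ and $w'\in W'$, is colinear, and $W'_A\otimes X$ has weight $n$.
The tensor $\sum_rw'_r\otimes w_r$ is a $K$-invariant vector in both
$W'\otimes\bar X$ and $\bar Y\otimes W$. The reduction of $f'$ takes the value
$\dim W\neq0$ on this pair of vectors.

Replacing $f$ by $f'$, we thus find $x\in X$ and $y\in Y$ with $K$-invariant
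reductions such that $f(x\otimes y)$ is a unit. Put $F(g)=f(xg\otimes y)$ for
$g\in E(A)$. If the reductions of $g$ and $h$ lie in $K$, then
$xg-x\in\hbar X$ and $yh^{-1}-y\in\hbar Y$. As $\hbar^2=0$ and $f$ is
invariant,
$$
0=f\big((xg-x)\otimes(yh^{-1}-y)\big)=F(gh)-F(g)-F(h)+F(1).
$$
It follows that $F(g_1g_2)=F(g_2g_1)$. On the other hand,
$F(g_1g_2)=(1+n\hbar)F(g_2g_1)$, and $F(g_2g_1)$ is a unit because it is
congruent to $F(1)$ modulo $\hbar$. Hence $n=0$.
\end{proof}

\begin{theorem}\label{counter}
For the Hopf algebra $H$ and the trivial comodule $A$, the following hold.
\begin{enumerate}
\item[({\it i})] Two non-isomorphic stable aYD module structures on $A$ induce
the same central structure.
\item[({\it ii})] There is an object $(A,\theta)$ of $\cZ'(\hcomod)$ that is
not isomorphic to $\Theta(M)$ for any aYD module $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
An $H$-action on $A$ satisfying \eqref{compat} is given by an $A$-algebra map
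$\chi\colon H\to A$. The aYD condition reads
$\chi(u)1=S(u_{(3)})u_{(1)}\chi(u_{(2)})$. As $H$ is commutative, this is
equivalent to
\begin{equation}\label{central}
\chi(u_{(1)})u_{(2)}=u_{(1)}\chi(u_{(2)}),\qquad u\in H.
\end{equation}
The resulting aYD modules are stable, and they are pairwise non-isomorphic.
Their traces are $(\theta f)(y\otimes x)=\chi(x_{(-1)})f(x_{(0)}\otimes y)$.

(i): The counit satisfies \eqref{central}, and so does evaluation at $c_1$.
Indeed, the identity holds in $\cO(E)$ because $c_1$ is central, and in
$\cO(L)$ because $\bar c_1=1$. The two characters differ on $z$. By Lemma
\ref{blind}, both give the trace $(\theta f)(y\otimes x)=f(x\otimes y)$.

(ii): For a colinear map $f\colon X\otimes Y\to A$, define
$$
(\theta_{X,Y}f)(y\otimes x)\coloneqq f(xg_3\otimes y).
$$
We claim that this is colinear. Its reduction is $L$-invariant because
$\bar g_3$ is central in $L$. For $h\in E(A)$ we have $hg_3=g_3c_ah$ for some
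$a$, so Lemma \ref{blind} gives
$$
f(xhg_3\otimes yh)=f(xg_3c_a\otimes y)=f(xg_3\otimes y).
$$
An element of $\cO(E)=A[z^{\pm1},v_1,\ldots,v_4]$ that vanishes on $E(A)$ is
zero. Hence $\theta_{X,Y}f$ is $E$-invariant, which proves the claim. The maps
$\theta_{X,Y}$ are natural. They satisfy \eqref{axioms} because $g_3$ acts
trivially on $A$ and diagonally on tensor products. Moreover,
$\theta_{X,A}=\id$, since $f(xg_3)=f(x)$ for every colinear $f\colon X\to A$.
Thus $(A,\theta)\in\cZ'(\hcomod)$.

Suppose that $(A,\theta)\simeq\Theta(M)$. Transporting the action of $M$ to
$A$, we find a character $\chi$ satisfying \eqref{central} whose trace is
$\theta$. The primitive element $v_3$ is a matrix coefficient of a
two-dimensional representation of $\GG_a^2$. Comparing the two formul\ae\ for
$\theta$ on the pairing of this representation with its dual gives
$\chi(v_3)=v_3(g_3)=1$. By \eqref{glue},
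$$
\Delta(z)=z\otimes z+\hbar\,(zv_1\otimes zv_2+zv_3\otimes zv_4)
$$
in $H\otimes_AH$. Put $u=z$ in \eqref{central}, project to $\cO(E)$, and
compare the coefficients of the monomial $zv_4$. This gives
$\hbar\,\chi(z)\chi(v_3)=0$, which is impossible because $\chi(z)$ is a unit.
\end{proof}

By (i) the functor $\Theta$ is not full on stable aYD modules, and by (ii) it
does not reach all of the stable centre. This proves Theorem \ref{C}.

\section{Centres and anti Yetter-Drinfel'd contramodules}

\subsection{Contramodules and lax traces}
Let $(U,A)$ again be an arbitrary left Hopf algebroid. We recall from
\cite[\S3.3]{Kow} that a right contramodule is a right $A$-module $M$ with a
contraassociative and contraunital map $\gamma\colon\Hom_\Aop(\Ut,M)\to M$. It
carries a natural left $A$-action, for which
$a\gamma(g)=\gamma\big(g(-\,s(a))\big)$. The free contramodule on a right
$A$-module $V$ is $\Hom_\Aop(\Ut,V)$, with
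\begin{equation}\label{freecontra}
\gamma(G)(u)=G(u_{(1)})(u_{(2)}),\qquad(a\phi)(u)=\phi(us(a)).
\end{equation}
An {\em aYD contramodule} has in addition a left $U$-action inducing the same
$A$-bimodule structure, such that
\begin{equation}\label{aydcontra}
u\gamma(g)=\gamma\big(u_{+(2)}\,g(u_-(-)u_{+(1)})\big).
\end{equation}
We set $\sigma_M(m)=\gamma((-)m)$, so that $M$ is stable if $\sigma_M=\id$.

We use two facts established in \cite[Thms.~3.8 \& 3.10]{Kow}. First, for an
aYD contramodule $M$, the formula
\begin{equation}\label{trmod}
(\tr_{N,P}f)(p\otimes n)=\gamma\big(f(n\otimes(-)p)\big)
\end{equation}
defines natural maps $\Hom_U(N\otimes P,M)\to\Hom_U(P\otimes N,M)$ satisfying
\eqref{tr}. Second, every central structure on a $U$-module arises in this way
from a unique aYD contraaction, and the morphisms of $\cZ(\umod)$ are exactly
the morphisms of aYD contramodules. Invertibility of \eqref{trmod} is asserted
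there for all $M$, but the argument given for it assumes that $M$ is stable.

\subsection{The bimodule centre of the module category}

\begin{theorem}\label{contra}
Let $(U,A)$ be a left Hopf algebroid.
\begin{enumerate}
\item[({\it i})] Eq.~\eqref{trmod} identifies $\cZ(\umod)$ with the category of
those aYD contramodules for which $\sigma_M$ is bijective.
\item[({\it ii})] If $U$ is also right Hopf and $\sU$ is projective, then
$\sigma_M$ is bijective for every aYD contramodule.
\item[({\it iii})] For a Hopf algebra over a field, $\sigma_M$ is bijective for
every aYD contramodule if and only if the antipode is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Contraunitality gives $\tr_{N,A}=\id$. Together with \eqref{tr}, this says
that $\theta_{X,Y}=\tr_{Y,X}$ is a lax trace structure with respect to the
reversed monoidal product of $\umod$. As $\tr_{A,P}f=\sigma_M\circ f$, Lemma
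\ref{inv} shows that all maps \eqref{trmod} are bijective if and only if
$\sigma_M$ is. The claim now follows from the two facts above.

(ii): Both sides of $\tr_{N,P}$ turn colimits in either variable into limits.
It therefore suffices to show that $\tr_{U,U}$ is bijective. As $\alpha_\ell$
and $\alpha_r$ are isomorphisms of left $U$-modules, the maps
$f\mapsto f(1\otimes-)$ and $f\mapsto f(-\otimes1)$ identify
$\Hom_U(U\otimes_AU,M)$ with $\Hom_\Aop(\Ut,M)$ resp.\ $\Hom_A(\sU,M)$. They
turn $\tr_{U,U}$ into
$$
\tau_M\colon\Hom_\Aop(\Ut,M)\to\Hom_A(\sU,M),\qquad
(\tau_Mg)(v)=\gamma\big(g(-\,v)\big).
$$
This map is defined for every contramodule $M$ and is natural in $M$. If $M$ is
free on $V$, then \eqref{freecontra} gives
$(\tau_Mg)(v)(u)=g(u_{(1)}v)(u_{(2)})$. Thus $\tau_M$ is
$\Hom_\Aop(\alpha_r,V)$, which is bijective.

Any contramodule is the coequaliser of the canonical pair of maps between free
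ones, and this coequaliser splits in right $A$-modules. The source of $\tau$
preserves it because it is split, and the target preserves it because $\sU$ is
projective. Hence $\tau_M$ is always bijective.

(iii): One implication follows from (ii). For the other, equip the free
contramodule $M=\Hom_k(H,H)$ with the left action
$$
(u\phi)(x)=u_{(2)}\phi\big(S(u_{(3)})xu_{(1)}\big).
$$
For $G\in\Hom_k(H,M)$, both sides of \eqref{aydcontra} send $x\in H$ to
$$
u_{(3)}\,G\big(S(u_{(5)})x_{(1)}u_{(1)}\big)\big(S(u_{(4)})x_{(2)}u_{(2)}\big),
$$
so $M$ is an aYD contramodule. We compute
$$
(\sigma_M\phi)(x)=(x_{(1)}\phi)(x_{(2)})
=x_{(2)}\phi\big(S(x_{(3)})x_{(4)}x_{(1)}\big)=x_{(2)}\phi(x_{(1)}).
$$
Thus $\sigma_M$ is left multiplication by $\id_H$ in the convolution algebra
$\Hom_k(H^{\mathrm{cop}},H)$. If it is bijective, then $\id_H$ is invertible in
this algebra. Hence $H^{\mathrm{cop}}$ has an antipode, and this antipode is
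inverse to $S$.
\end{proof}

\appendix

\section{Left and right Hopf algebroids}\label{app}

A left bialgebroid $(U,A,\Delta,\varepsilon,s,t)$ comes with an algebra map
$s\colon A\to U$ and an algebra antihomomorphism $t\colon A\to U$ whose images
commute. They define four actions
$$
a\triangleright u=s(a)u,\qquad u\triangleleft a=t(a)u,\qquad
a\blacktriangleright u=ut(a),\qquad u\blacktriangleleft a=us(a).
$$
With respect to the first two, $U$ is an $A$-coring. Its coproduct
$\Delta(u)=u_{(1)}\otimes u_{(2)}$ is multiplicative and satisfies
$u_{(1)}t(a)\otimes u_{(2)}=u_{(1)}\otimes u_{(2)}s(a)$; see \cite{Sch} for the
complete axioms. One calls $U$ {\em left} resp.\ {\em right Hopf} if the first
resp.\ second of the maps
\begin{equation}\label{galois}
\begin{aligned}
\alpha_\ell&\colon\tU\otimes_\Aop\Ut\to\Ut\otimes_A\sU,&
u\otimes v&\mapsto u_{(1)}\otimes u_{(2)}v,\\
\alpha_r&\colon\Us\otimes_A\sU\to\Ut\otimes_A\sU,&
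u\otimes v&\mapsto u_{(1)}v\otimes u_{(2)}
\end{aligned}
\end{equation}
is bijective. In the left Hopf case, the element
$u_+\otimes u_-=\alpha_\ell^{-1}(u\otimes1)$ has the following properties, see
\cite{Sch} or \cite[App.~A]{Kow}:
\begin{align}
t(a)u_+\otimes u_-&=u_+\otimes u_-t(a),\label{H1}\\
u_{(1)+}\otimes u_{(1)-}u_{(2)}&=u\otimes1,\label{H2}\\
(s(a)t(b)u)_+\otimes(s(a)t(b)u)_-&=s(a)u_+\otimes u_-s(b),\label{H3}\\
u_+u_-&=s(\varepsilon(u)).\label{H4}
\end{align}
A Hopf algebra over $A=k$ is left Hopf, with
$u_+\otimes u_-=u_{(1)}\otimes S(u_{(2)})$. It is right Hopf exactly when $S$
is bijective.

\end{document}
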